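\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\tm}{\times}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
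\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{hypothesis*}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global bifurcation of homoclinic solutions\\ via the Leray--Schauder degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo, P\"otzsche and Skiba showed that a sign change of an Evans function forces a global continuum of homoclinic solutions to bifurcate in a parametrized Carath\'eodory equation. Their proof rests on a degree for nonlinear Fredholm maps and on a formula for the parity of a path of differential operators.

We give a short proof of the full theorem using the Leray--Schauder degree instead. If one weights functions by $1+|t|$ and lets them jump at $t=0$, then homoclinic solutions become fixed points of a locally compact operator. Its index at the trivial solution is the sign of the Evans function.
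\end{abstract}

\section{Introduction}
When a differential equation depends aperiodically on time, bounded entire solutions take over the role of equilibria in bifurcation theory. This paper is concerned with Carath\'eodory equations
\begin{equation}
\tag{$C_\lambda$}\label{cde}
\dot x=f(t,x,\lambda)
\end{equation}
in $\R^d$ that have a known branch of such solutions $\phi_\lambda$. One looks for further solutions which are \emph{homoclinic} to $\phi_\lambda$, that is, asymptotic to it as $t\to\pm\infty$.

On the whole line, the usual integral operators for this problem are not compact. Topological results have therefore relied on the parity and on degree theories for Fredholm maps \cite{FPR}. This applies to the global theorems of Secchi and Stuart \cite{SS} for Hamiltonian systems and of Pejsachowicz and Skiba \cite{PeS} for difference equations, and to the local criteria in \cite{Pej,HP,SSW}. For \eqref{cde}, P\"otzsche and Skiba \cite{PS} expressed the parity through a real Evans function $E$. Building on this, Longo, P\"otzsche and Skiba \cite[Thm.~5.1]{LPS} proved that a sign change of $E$ produces a continuum which is noncompact or returns to the known branch. Their proof, the only one we know, combines the Fredholm theory and parity formula of \cite{PS}, compactness criteria in $L^\infty$, a continuous selection of dichotomy projectors, and the bifurcation theorem of Benevieri and Furi \cite{BF} for oriented Fredholm maps.

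We show that none of these is needed. The theorem follows from the classical argument of Rabinowitz \cite{Rab} once two observations are made:
\begin{itemize}
\item In a space with the weight $1+|t|$ the nonlinear part of \eqref{cde} is compact, while the linear theory is unchanged. The weight grows subexponentially, so one space serves all parameters. On the set of solutions it does not alter the topology. Both compactness and this last fact come from the elementary inequality \eqref{key}.
\item If a jump at $t=0$ is allowed and $d$ initial coordinates are prescribed, then the linear part is invertible for every $\lambda$. The requirement that the jump vanishes is a finite rank perturbation, and its determinant is $E(\lambda)$.
\end{itemize}
Both devices have a history. A.~and V.~Volpert used weighted spaces to obtain properness and a degree for elliptic operators on unbounded domains \cite{VV94,VV03}. Solving on two halflines and then closing a jump is familiar from Palmer \cite{Pal} and from Lin's method \cite{Lin}. Our contribution is to combine them so that \eqref{cde} falls within Leray--Schauder theory. Besides textbook analysis, we quote only the basic properties of the degree and Whyburn's separation lemma.

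Sects.~\ref{sec2} and \ref{sec3} state the hypotheses and solve the linear problem. Sect.~\ref{sec4} studies the fixed point operator, and the main result, Thm.~\ref{thmmain}, follows in Sect.~\ref{sec5}. Rabinowitz's argument is written out in App.~\ref{appA}. Sect.~\ref{sec6} is a supplement on which the main result does not depend. It recovers the two companion theorems \cite[Thms.~5.3, 5.4]{LPS} for globally defined equations. On general domains we prove them in a modified form, and an example shows that a modification is necessary.

\paragraph{Notation}
The closed halflines are $\R_\pm$, and $R(T)$, $N(T)$ are the range and kernel of a linear map $T$. A continuous map is \emph{locally compact} if each point has a neighborhood with relatively compact image.

\paragraph{Function spaces}
All functions are defined on $\R$ and take vector or matrix values. The space $L_0^\infty$ consists of those $x\in L^\infty$ which tend to $0$ essentially as $t\to\pm\infty$, and $W_0^{1,\infty}:=\{x\in W^{1,\infty}:x,\dot x\in L_0^\infty\}$. With $w(t):=1+|t|$ and $\norm{y}_w:=\norm{wy}_\infty$ we introduce the Banach spaces of $\R^d$-valued functions
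\begin{align*}
Y&:=\set{y\in L^\infty:\norm{y}_w<\infty},\\
X&:=\set{x\in Y:x\text{ is Lipschitz on $(-\infty,0)$ and on $(0,\infty)$, and }\dot x\in Y},
\end{align*}
where $\norm{x}_X:=\max\set{\norm{x}_w,\norm{\dot x}_w}$. The \emph{jump} of $x\in X$ is $[x]:=x(0+)-x(0-)$. The subspace on which it vanishes embeds continuously into $W_0^{1,\infty}$. By the Arzel\`a--Ascoli theorem and the uniform decay, every bounded sequence in $X$ has a uniformly convergent subsequence.

\section{Carath\'eodory equations}\label{sec2}
Let $\Lambda\subseteq\R$ be an open interval and let $\Omega\subseteq\R^d$ be nonempty, open and convex. Solutions of \eqref{cde} are locally absolutely continuous, take values in $\Omega$ and satisfy the equation almost everywhere.

\begin{hypothesis*}[$\mathbf{H_0}$]
The map $f:\R\tm\Omega\tm\Lambda\to\R^d$ is measurable in $t$ and, for a.a.\ $t$, differentiable in $x$. On each compact subset of $\Omega\tm\Lambda$, the maps $f(t,\cdot)$ and $D_2f(t,\cdot)$, with $t$ outside a null set, are uniformly bounded and uniformly equicontinuous.
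\end{hypothesis*}

\begin{hypothesis*}[$\mathbf{H_1}$]
For each $\lambda\in\Lambda$ there is a bounded entire solution $\phi_\lambda$ of \eqref{cde} which keeps a positive distance from $\partial\Omega$, and $\lambda\mapsto\phi_\lambda\in L^\infty$ is continuous.
\end{hypothesis*}

These follow from the hypotheses of the same name in \cite{LPS}, where the equicontinuity is required on all of $\Omega\tm\Lambda$. Let $\cV$ be the open set of all $(x,\lambda)\in L_0^\infty\tm\Lambda$ such that the essential range of $\phi_\lambda+x$, which is compact, lies in $\Omega$. By $(H_1)$ it contains $\set{0}\tm\Lambda$, and more generally the set
$$
U:=\bigl\{(x,\lambda)\in W_0^{1,\infty}\tm\Lambda:\phi_\lambda(t)+x(t)\in\Omega\text{ for all }t\in\R\bigr\}.
$$
For $(x,\lambda)\in\cV$ put
$$
A_\lambda(t):=D_2f(t,\phi_\lambda(t),\lambda),\qquad
B(x,\lambda)(t):=\int_0^1D_2f(t,\phi_\lambda(t)+\theta x(t),\lambda)\dd\theta-A_\lambda(t).
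$$

\begin{lemma}[perturbed motion]\label{lembasic}
If $(H_0$--$H_1)$ hold, then the maps $\lambda\mapsto\phi_\lambda\in W^{1,\infty}$, $\lambda\mapsto A_\lambda\in L^\infty$ and $B:\cV\to L_0^\infty$ are continuous, and $B(0,\lambda)=0$. For $(x,\lambda)\in U$, the function $\phi_\lambda+x$ solves \eqref{cde} if and only if
\begin{equation}\label{pert}
\dot x=A_\lambda x+B(x,\lambda)x.
\end{equation}
\end{lemma}
\begin{proof}
Let $(x,\lambda)$ vary near a point of $\cV$. Since $\Omega$ is convex, the arguments $(\phi_\lambda(t)+\theta x(t),\lambda)$ stay in one compact subset of $\Omega\tm\Lambda$. Thus $(H_0)$ gives the continuity of $\dot\phi_\lambda=f(\cdot,\phi_\lambda,\lambda)$, $A_\lambda$ and $B$ in the sup norm. It also shows that $B(x,\lambda)(t)\to0$ as $t\to\pm\infty$, because $x(t)\to0$. The last claim is the mean value theorem.
\end{proof}

\section{Global Evans functions}\label{sec3}
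Let $\Phi_\lambda(t,s)$ be the transition matrix of the variational equation $\dot x=A_\lambda(t)x$. This equation has an \emph{exponential dichotomy} on an interval $I$ (cf.~\cite{Cop}) if there are $K,\alpha>0$ and projections $P(t)$ with $\Phi_\lambda(t,s)P(s)=P(t)\Phi_\lambda(t,s)$ such that the Green's function
$$
\Gamma(t,s):=\begin{cases}\Phi_\lambda(t,s)P(s),&s\le t,\\-\Phi_\lambda(t,s)(I_d-P(s)),&t<s,\end{cases}
$$
satisfies $\abs{\Gamma(t,s)}\le Ke^{-\alpha|t-s|}$ for $t,s\in I$. A parameter is \emph{critical} if there is no such dichotomy on $\R$. We write $\fC$ for the set of critical parameters.

\begin{hypothesis*}[$\mathbf{H_2}$]
For each $\lambda\in\Lambda$ the variational equation has exponential dichotomies on $\R_+$ and $\R_-$, with projections $P_\lambda^+$ and $P_\lambda^-$. For some $\lambda$, the dimensions $r$ of $V_\lambda^+:=R(P_\lambda^+(0))$ and $n$ of $V_\lambda^-:=N(P_\lambda^-(0))$ add up to $d$.
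\end{hypothesis*}

The last condition is equivalent to $\dim(V_\lambda^+\cap V_\lambda^-)=\operatorname{codim}(V_\lambda^++V_\lambda^-)$, the form used in \cite{LPS}. By the dichotomy estimates, a solution of the variational equation is bounded on $\R_\pm$ if and only if its value at $0$ lies in $V_\lambda^\pm$. In that case it decays exponentially.

Let $\Xi_+(\lambda)\in\R^{d\tm r}$ and $\Xi_-(\lambda)\in\R^{d\tm n}$ be continuous in $\lambda$, with columns forming bases of $V_\lambda^+$ and $V_\lambda^-$ (see Rem.~\ref{remexist} for their existence). As in \cite{LPS}, the associated \emph{global Evans function} is
$$
E(\lambda):=\det\Xi(\lambda),\qquad\Xi(\lambda):=\bigl(\Xi_+(\lambda),\Xi_-(\lambda)\bigr)\in\R^{d\tm d}.
$$
If $E(\lambda)=0$, then $V_\lambda^+\cap V_\lambda^-\ne\set{0}$. The variational equation then has a nontrivial bounded entire solution, which excludes a dichotomy on $\R$. Hence
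\begin{equation}\label{crit}
E^{-1}(0)\subseteq\fC.
\end{equation}

Using the left inverses $\Xi_\pm^\dagger:=(\Xi_\pm^T\Xi_\pm)^{-1}\Xi_\pm^T$, define $L_\lambda:X\to Y$ and $b_\lambda:X\to\R^d$ by
$$
L_\lambda x:=\dot x-A_\lambda x,\qquad
b_\lambda x:=\bigl(\Xi_+^\dagger(\lambda)x(0+),\,-\Xi_-^\dagger(\lambda)x(0-)\bigr).
$$
For $c=(c_+,c_-)\in\R^r\tm\R^n$ let $e_\lambda c\in X$ be the function $t\mapsto\pm\Phi_\lambda(t,0)\Xi_\pm(\lambda)c_\pm$ for $\pm t>0$. The description of $V_\lambda^\pm$ above and the definitions give
\begin{equation}\label{kernel}
N(L_\lambda)=R(e_\lambda),\qquad b_\lambda e_\lambda c=c,\qquad[e_\lambda c]=\Xi(\lambda)c.
\end{equation}

\begin{lemma}[linear problem]\label{lemlin}
If $(H_0$--$H_2)$ hold, then $M_\lambda:=(L_\lambda,b_\lambda):X\to Y\tm\R^d$ is an isomorphism for every $\lambda\in\Lambda$. Its inverse is norm continuous in $\lambda$, and $M_\lambda^{-1}(0,c)=e_\lambda c$.
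\end{lemma}
\begin{proof}
Let $\Gamma^\pm$ be the Green's functions on $\R_\pm$. Given $y\in Y$, the function $u(t):=\int_{\R_\pm}\Gamma^\pm(t,s)y(s)\dd s$, $\pm t>0$, solves $\dot u=A_\lambda u+y$ on both halflines. From $w(t)\le w(t-s)w(s)$ we get
$$
\norm{u}_w\le K\norm{y}_w\int_\R w(\sigma)e^{-\alpha|\sigma|}\dd\sigma<\infty.
$$
The equation then yields $\dot u\in Y$, so $L_\lambda$ is onto. By \eqref{kernel}, $b_\lambda$ maps $N(L_\lambda)$ bijectively onto $\R^d$, with inverse $e_\lambda$. Thus $M_\lambda$ is a bounded bijection and hence an isomorphism. It is norm continuous in $\lambda$ by Lemma~\ref{lembasic}, and so is its inverse.
\end{proof}

\begin{remark}[existence of continuous bases]\label{remexist}
At a fixed $\mu$ and for any choice of bases, the same proof shows that $(L_\mu,b_\mu)$ is invertible. So $(L_\lambda,b_\mu)$ is invertible for $\lambda$ near $\mu$, and its inverse provides a continuous basis of $N(L_\lambda)$. Evaluation at $0\pm$ turns it into a continuous basis of $V_\lambda^+\tm V_\lambda^-$. The orthogonal projections onto $V_\lambda^\pm$ are therefore continuous. Hence $r$ and $n$ are constant and continuous bases exist locally. They are joined along the interval $\Lambda$ by multiplying with constant matrices.
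\end{remark}

\section{Compactness and index}\label{sec4}
From now on $(H_0$--$H_2)$ are in force. On the open subset $\cO:=\cV\cap(X\tm\Lambda)$ of $X\tm\Lambda$ define
$$
F:\cO\to X,\qquad F(x,\lambda):=M_\lambda^{-1}\bigl(B(x,\lambda)x,\;b_\lambda x-[x]\bigr).
$$
Applying $M_\lambda$ shows that $x=F(x,\lambda)$ holds precisely when $[x]=0$ and $x$ solves \eqref{pert}. Hence
$$
\cZ:=\set{(x,\lambda)\in\cO:x=F(x,\lambda)}
$$
is a subset of $U$. It contains $\set{0}\tm\Lambda$, and its other points give solutions $\phi_\lambda+x$ homoclinic to $\phi_\lambda$. Let $\cN\subseteq\cZ$ be the closure in $\cO$ of these other points.

The weight enters through the following inequality. For a matrix function $B\in L_0^\infty$ and $\eps>0$ there is a constant $C_\eps$ with
\begin{equation}\label{key}
\norm{Bz}_w\le\eps\norm{z}_w+C_\eps\norm{z}_\infty\quad\text{for all }z\in Y.
\end{equation}
Indeed, if $|B|\le\eps$ a.e.\ outside $[-T,T]$, then $C_\eps:=w(T)\norm{B}_\infty$ will do.

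\begin{lemma}[uniform convergence suffices]\label{lemconv}
Let $(x_k,\lambda_k)\in\cO$ converge in $L^\infty\tm\R$ to a point $(x,\lambda)\in\cV$.
\begin{enumerate}
\item[(a)] If $(x_k)$ is bounded in $X$, then $x\in X$ and $F(x_k,\lambda_k)\to F(x,\lambda)$ in $X$.
\item[(b)] If all $(x_k,\lambda_k)$ lie in $\cZ$, then $(x,\lambda)\in\cZ$ and $x_k\to x$ in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $B_k:=B(x_k,\lambda_k)$ and $B:=B(x,\lambda)$. Lemma~\ref{lembasic} gives $\norm{B_k-B}_\infty\to0$.

(a) Let $\norm{x_k}_X\le\rho$. The bounds $|x_k|,|\dot x_k|\le\rho/w$ pass to the uniform limit, the second one in integrated form. So $x\in X$ and $\norm{x}_X\le\rho$. By \eqref{key},
$$
\norm{B_kx_k-Bx}_w\le\rho\norm{B_k-B}_\infty+2\rho\eps+C_\eps\norm{x_k-x}_\infty
$$
for every $\eps>0$, whence $B_kx_k\to Bx$ in $Y$. Since also $x_k(0\pm)\to x(0\pm)$, Lemma~\ref{lemlin} gives the claim.

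(b) By Lemma~\ref{lemlin} there is a constant $C>0$, independent of $k$, such that $x_k=F(x_k,\lambda_k)$ obeys $\norm{x_k}_X\le C(\norm{B_kx_k}_w+\norm{x_k}_\infty)$. Take $\eps:=1/(4C)$ in \eqref{key}. As soon as $\norm{B_k-B}_\infty\le\eps$, we obtain
$$
\norm{x_k}_X\le\tfrac12\norm{x_k}_X+C(C_\eps+1)\norm{x_k}_\infty.
$$
Thus $(x_k)$ is bounded in $X$, and (a) yields $x_k=F(x_k,\lambda_k)\to F(x,\lambda)$ in $X$. This limit must be $x$.
\end{proof}

Part (b) has the following immediate consequence.

\begin{corollary}[removing the weight]\label{cortop}
The set $\cZ$ is closed in $U$, and the spaces $X\tm\R$ and $W_0^{1,\infty}\tm\R$ induce the same topology on it.
\end{corollary}

For $(0,\lambda)\notin\cN$, let $\ind(\lambda)$ denote the Leray--Schauder degree of $I-F(\cdot,\lambda)$ on a small ball around $0\in X$. It is well-defined by part (a) of the next result.

\begin{proposition}[properties of $F$]\label{propF}\leavevmode
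\begin{enumerate}
\item[(a)] $F$ is continuous and locally compact.
\item[(b)] If $E(\lambda)\ne0$, then $(0,\lambda)\notin\cN$ and $\ind(\lambda)=\sgn E(\lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Continuity is contained in Lemma~\ref{lemconv}(a). Each point of $\cO$ has a bounded neighborhood in $X\tm\Lambda$ whose closure in $L^\infty\tm\R$ lies in $\cV$. A sequence in this neighborhood has a subsequence converging in $L^\infty\tm\R$. By Lemma~\ref{lemconv}(a), its image under $F$ converges in $X$.

(b) The linear operator $T_\lambda x:=M_\lambda^{-1}(0,b_\lambda x-[x])=e_\lambda(b_\lambda x-[x])$ is norm continuous in $\lambda$. Its range lies in the $d$-dimensional space $R(e_\lambda)$, and on this space \eqref{kernel} gives
$$
(I-T_\lambda)\,e_\lambda c=e_\lambda\,\Xi(\lambda)c.
$$
So the restriction of $I-T_\lambda$ to $R(e_\lambda)$ has determinant $E(\lambda)\neq0$. Consequently $I-T_\lambda$ is invertible on $X$ and has degree $\sgn E(\lambda)$. Since $B$ is continuous with $B(0,\lambda)=0$,
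$$
F(x,\mu)-T_\lambda x=M_\mu^{-1}\bigl(B(x,\mu)x,0\bigr)+(T_\mu-T_\lambda)x=o(\norm{x}_X)\quad\text{as }(x,\mu)\to(0,\lambda).
$$
Therefore $x\ne sF(x,\mu)+(1-s)T_\lambda x$ for all $s\in[0,1]$ and all $(x,\mu)$ near $(0,\lambda)$ with $x\ne0$. The case $s=1$ gives $(0,\lambda)\notin\cN$, and homotopy invariance gives the index.
\end{proof}

\section{Global bifurcation of homoclinic solutions}\label{sec5}
We adopt the terminology of \cite{LPS}. The set $\fB$ of \emph{bifurcation values} consists of all $\lambda\in\Lambda$ for which there are $\lambda_k\to\lambda$ and bounded entire solutions $\psi_k\ne\phi_{\lambda_k}$ of $(C_{\lambda_k})$ converging uniformly to $\phi_\lambda$. In $W^{1,\infty}\tm\Lambda$ we consider
$$
\cS:=\bigl\{(\phi,\lambda):\phi\text{ solves \eqref{cde} and }0\ne\phi-\phi_\lambda\in W_0^{1,\infty}\bigr\}\cup\set{(\phi_\lambda,\lambda):\lambda\in\fC}.
$$
By Lemma~\ref{lembasic}, the shift $(\phi,\lambda)\mapsto(\phi-\phi_\lambda,\lambda)$ is a homeomorphism of $W^{1,\infty}\tm\Lambda$. We mark images under it by a prime, so that $\cS'\subseteq U$.

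\begin{theorem}[global bifurcation, {\cite[Thm.~5.1]{LPS}}]\label{thmmain}
Let $(H_0$--$H_2)$ hold, and let $\lambda_-<\lambda_+$ in $\Lambda$ satisfy $E(\lambda_-)E(\lambda_+)<0$. Then there are $\lambda^\ast\in\fB\cap(\lambda_-,\lambda_+)$ and a connected component $\cC$ of $\cS$ containing $(\phi_{\lambda^\ast},\lambda^\ast)$ with at least one of the following properties:
\begin{enumerate}
\item[(a)] $\cC'$ is contained in no compact subset of $U$. In particular, $\cC'$ is noncompact, and its closure in $W_0^{1,\infty}\tm\R$
\begin{itemize}
\item[$(a_1)$] meets $\partial U$, or
\item[$(a_2)$] is not compact.
\end{itemize}
\item[(b)] $\cC$ contains a point $(\phi_{\lambda_\ast},\lambda_\ast)$ with $\lambda_\ast\in\fB\setminus[\lambda_-,\lambda_+]$.
\end{enumerate}
For $\Omega=\R^d$ and $\Lambda=\R$, alternative (a) amounts to $(a_2)$.
\end{theorem}
\begin{proof}
(I) If $(0,\lambda)\in\cN$, then $\lambda\in\fB$ by the definition of $\cN$, and $E(\lambda)=0$ by Prop.~\ref{propF}(b). In view of \eqref{crit}, this shows $\cN\subseteq\cS'$.

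(II) By Prop.~\ref{propF} we have $(0,\lambda_\pm)\notin\cN$ and $\ind(\lambda_-)\ne\ind(\lambda_+)$. So Lemma~\ref{lemrab} with $m=1$ provides a component $\cD$ of $\cN$ through a point $(0,\lambda^\ast)$ with $\lambda^\ast\in(\lambda_-,\lambda_+)$, which is noncompact or contains a point $(0,\lambda_\ast)$ with $\lambda_\ast\notin[\lambda_-,\lambda_+]$. By (I), $\lambda^\ast\in\fB$. By (I) and Cor.~\ref{cortop}, $\cD$ is a connected subset of $\cS'$ and is closed in $U$. Hence $\cD\subseteq\cC'$ for a component $\cC$ of $\cS$.

(III) If $\cD$ contains $(0,\lambda_\ast)$, then $\lambda_\ast\in\fB$ by (I), and (b) holds. Otherwise $\cD$ is noncompact, in either topology by Cor.~\ref{cortop}. Being closed in $U$, it lies in no compact subset of $U$, and neither does $\cC'$. Finally, if both $(a_1)$ and $(a_2)$ failed, then the closure of $\cC'$ would be such a subset. For $\Omega=\R^d$ and $\Lambda=\R$ the boundary $\partial U$ is empty.
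\end{proof}

\section{Admissibility and bounded components}\label{sec6}
The set $\cZ$ in fact contains all homoclinic solutions.

\begin{lemma}[decay]\label{lemdecay}
If $(x,\lambda)\in U$ solves \eqref{pert}, then $(x,\lambda)\in\cZ$.
\end{lemma}
\begin{proof}
The proof of Lemma~\ref{lemlin} also works with $w\equiv1$. Split $B(x,\lambda)=B_1+B_2$, where $B_1$ has compact support and $\norm{B_2}_\infty$ is so small that $z\mapsto M_\lambda z-(B_2z,0)$ is invertible both with and without the weight. This operator sends $x$ to $(B_1x,b_\lambda x)\in Y\tm\R^d$. That point has a preimage in $X$, which equals $x$ by uniqueness in the unweighted space.
\end{proof}

We next recall limiting equations, following Artstein \cite{Art}. Fix $\lambda$ and a sequence with $|s_k|\to\infty$. Along a subsequence, $\phi_\lambda(\cdot+s_k)$ converges locally uniformly to some $\bar\phi$, and $f(\cdot+s_k,y,\lambda)$ has a weak$^\ast$ limit $h(\cdot,y)\in L^\infty$ for each $y\in\Omega\cap\Q^d$. The bounds and Lipschitz constants of $f$ on compact convex sets are inherited by $h$, which thus extends to $\R\tm\Omega$. Suppose that $\lambda_k\to\lambda$ and that continuous functions $y_k$, with values in one compact subset of $\Omega$, converge locally uniformly to $y$. Approximating $y$ by step functions with values in $\Omega\cap\Q^d$, we find
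\begin{equation}\label{limit}
\int_p^qf(t+s_k,y_k(t),\lambda_k)\dd t\to\int_p^qh(t,y(t))\dd t\quad\text{for all }p<q.
\end{equation}
We call $\dot x=h(t,\bar\phi(t)+x)-h(t,\bar\phi(t))$ a \emph{limiting equation} at $\lambda$.

\begin{hypothesis*}[$\mathbf{H_3}$]
For each $\lambda\in\Lambda$ there is a compact, totally disconnected set $Z_\lambda\subset\R^d$ containing the values of all bounded entire solutions of the limiting equations at $\lambda$.
\end{hypothesis*}

By \eqref{limit}, the right-hand sides of these equations belong to the limit sets $\alpha(\lambda)\cup\omega(\lambda)$ of \cite{LPS}. The admissibility assumed there says that their bounded entire solutions are constant and that the equilibria form a compact, totally disconnected set. So it implies $(H_3)$.

A set of pairs $(\phi,\lambda)$ is called \emph{confined} if all points $(\phi(t),\lambda)$, $t\in\R$, lie in a single compact subset of $\Omega\tm\Lambda$. For $\Omega=\R^d$ and $\Lambda=\R$, a set $\cC$ is confined whenever $\cC$ or $\cC'$ is bounded. The use of total disconnectedness in the next proof is due to Rabier \cite{Rabier}.

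\begin{proposition}[compactness]\label{propconf}
If $(H_0$--$H_3)$ hold and $\cC$ is confined with $\cC'\subseteq\cZ$, then $\cC'$ is relatively compact in $\cZ$.
\end{proposition}
\begin{proof}
Let $(x_k,\lambda_k)\in\cC'$, where we may assume $\lambda_k\to\lambda\in\Lambda$. By $(H_0)$ the $x_k$ are uniformly bounded and uniformly Lipschitz. It suffices to show that they vanish at $\pm\infty$ uniformly in $k$. For then a subsequence converges uniformly to some $x$ with $(x,\lambda)\in\cV$, and Lemma~\ref{lemconv}(b) applies.

Suppose instead that $|x_k(t_k)|\ge\eps>0$ with $|t_k|\to\infty$, along a subsequence. Since $Z_\lambda$ is compact and totally disconnected, $0$ has an open neighborhood $W\subseteq\set{\xi:|\xi|<\eps}$ with $\partial W\cap Z_\lambda=\emptyset$. Each $x_k$ vanishes at infinity, so $x_k(s_k)\in\partial W$ for some $s_k$ with $|s_k|\ge|t_k|$. Along a further subsequence, $\bar\phi$ and $h$ exist and $x_k(\cdot+s_k)\to\bar x$ locally uniformly. By \eqref{limit}, both $\bar\phi+\bar x$ and $\bar\phi$ solve $\dot y=h(t,y)$. Thus $\bar x$ is a bounded entire solution of a limiting equation with $\bar x(0)\in\partial W$, contrary to $(H_3)$.
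\end{proof}

Let $\lambda_i<\lambda_{i+1}$ be noncritical parameters, indexed by consecutive integers. Suppose that a locally finite family $J$ of compact intervals $\bar J_i\subset(\lambda_i,\lambda_{i+1})$ covers $\fC$. As in \cite{LPS}, let $\cS_J$ be the union of $\cS$ and the segments $\{(\phi_\lambda,\lambda):\lambda\in\bar J_i\}$. Let $I_J(\cC)$ be the set of indices whose segment meets $\cC$, and put $\pi_J(i):=\frac12(\sgn E(\lambda_{i+1})-\sgn E(\lambda_i))$.

\begin{theorem}[components under admissibility]\label{thmadm}
Let $(H_0$--$H_3)$ hold.
\begin{enumerate}
\item[(a)] In alternative (a) of Thm.~\ref{thmmain}, $\cC$ is not confined. In particular, $\cC'$ is unbounded if $\Omega=\R^d$ and $\Lambda=\R$.
\item[(b)] Every confined component $\cC$ of $\cS_J$ is compact and satisfies $\sum_{i\in I_J(\cC)}\pi_J(i)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lemdecay} gives $\cS'\subseteq\cZ$, so (a) follows from Prop.~\ref{propconf}.

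For (b), Lemma~\ref{lemdecay} and $\cN\subseteq\cS'$ show that $\cS_J'=\cN\cup(\set{0}\tm\bigcup_i\bar J_i)$. This set is closed in $\cZ$, and so is its component $\cC'$. By Prop.~\ref{propconf}, $\cC'$ is compact, and hence $I_J(\cC)$ is finite. Let $i\in I_J(\cC)$. A component of $\cN$ which meets $\set{0}\tm[\lambda_i,\lambda_{i+1}]$ does so at a critical parameter, that is, in $\set{0}\tm\bar J_i\subseteq\cC'$. It is therefore a compact subset of $\cC'$, and its trivial points lie over intervals $\bar J_j$ with $j\in I_J(\cC)$. Now apply Lemma~\ref{lemrab} to the intervals $[\lambda_i,\lambda_{i+1}]$, $i\in I_J(\cC)$, and use Prop.~\ref{propF}(b).
\end{proof}

For $\Omega=\R^d$ and $\Lambda=\R$ this yields \cite[Thms.~5.3, 5.4]{LPS}. For general domains, the September 2024 version of \cite{LPS} asserts more, namely that in case (a) the set $\cC'$ is unbounded or satisfies $(a_1)$, and that (b) holds for all bounded components. A time rescaling of \cite[Ex.~6.2]{LPS} shows that these stronger assertions can fail.

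\begin{example}
Let $\Omega=(-2,2)^2$, $\Lambda=(-1,1)$ and $\phi_\lambda=0$, and consider
$$
\dot x_1=-(1-\lambda^2)x_1\sgn t,\qquad\dot x_2=(1-\lambda^2)(x_2\sgn t+\lambda x_1+x_1^2).
$$
On each halfline the decaying solutions are
$$
x_1(t)=\xi e^{-(1-\lambda^2)|t|},\qquad x_2(t)=-\bigl(\tfrac\lambda2x_1(t)+\tfrac13x_1(t)^2\bigr)\sgn t.
$$
We may take $\Xi_\pm(\lambda)=(2,\mp\lambda)^T$, so that $E(\lambda)=4\lambda$. The limiting equations arise by replacing $\sgn t$ with $\pm1$, and $0$ is their only bounded entire solution. All hypotheses of \cite{LPS} hold, including admissibility.

Matching at $t=0$ shows that $\cS$ is the bounded curve given by $\xi=-\frac32\lambda$, $\lambda\in\Lambda$. It meets the trivial branch only at $\lambda=0$. As $\lambda\to\pm1$, the function $x_1$ tends pointwise to the constant $\mp\frac32$, so the curve has no limit points over $\partial\Lambda$. Thus $\cS$ is a bounded, noncompact component, and its closure does not meet $\partial U$.
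\end{example}

\appendix
\section{Degree and global bifurcation}\label{appA}
The argument below is that of Rabinowitz \cite{Rab}. We phrase it as an index sum formula, which is also classical (cf.~\cite{GD}).

Let $X$ be a real Banach space, and let $\cO\subseteq X\tm\Lambda$ be open with $\set{0}\tm\Lambda\subseteq\cO$. Suppose that $F:\cO\to X$ is continuous and locally compact with $F(0,\lambda)\equiv0$. Define $\cZ$, $\cN$ and $\ind(\lambda)$ as in Sect.~\ref{sec4}. The sets $\cZ$ and $\cN$ are closed in $\cO$ and locally compact. For $\cQ\subseteq\cZ$ we write $\cQ_\lambda:=\set{x:(x,\lambda)\in\cQ}$ and $\cQ|_{[a,b]}:=\cQ\cap(X\tm[a,b])$.

If $Q$ is compact and open in $\cZ_\lambda$, let $\deg_\lambda(Q)$ be the Leray--Schauder degree of $I-F(\cdot,\lambda)$ on a small neighborhood of $Q$. It is additive in $Q$ and vanishes for $Q=\emptyset$. We use two standard facts.
\begin{itemize}
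\item \emph{Generalized homotopy invariance} \cite{LS,GD}: If $\cQ$ is compact and open in $\cZ|_{[a,b]}$, then $\deg_a(\cQ_a)=\deg_b(\cQ_b)$. This is the usual statement, applied to a small neighborhood of $\cQ$ in $X\tm[a,b]$ on whose closure $F$ is compact and has no other fixed points.
\item \emph{Whyburn's lemma} \cite{Why}: If no component of a compact metric space meets both of two disjoint closed sets, then the space splits into two disjoint compact parts, each containing one of them.
\end{itemize}

\begin{lemma}[index sum]\label{lemrab}
Let $a_1<b_1\le a_2<\dots<b_m$ be points of $\Lambda$ with $(0,a_i),(0,b_i)\notin\cN$, and put $\Delta:=\bigcup_i(a_i,b_i)$. Suppose that every component of $\cN$ which meets $\set{0}\tm\Delta$ is compact and disjoint from $\set{0}\tm(\Lambda\setminus\Delta)$. Then
$$
\sum_{i=1}^m\bigl(\ind(b_i)-\ind(a_i)\bigr)=0.
$$
\end{lemma}
\begin{proof}
(I) Each such component $\cD$ has a compact neighborhood $\cW$ in $\cN$ disjoint from the closed set $\set{0}\tm(\Lambda\setminus\Delta)$. Apply Whyburn's lemma in $\cW$ to $\cD$ and the boundary of $\cW$ in $\cN$. The part containing $\cD$ is compact and open in $\cN$. Finitely many of these parts cover the set $\cN\cap(\set{0}\tm\Delta)$, which is compact because $\cN$ avoids the endpoints. Their union $\cQ$ is compact and open in $\cN$, and
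$$
\cQ\cap(\set{0}\tm\Lambda)=\cN\cap(\set{0}\tm\Delta).
$$

(II) Over a compact interval $[a,b]\subseteq\Lambda\setminus\Delta$, the set $\cQ$ contains no trivial point, so $\cQ|_{[a,b]}$ is compact and open in $\cZ|_{[a,b]}$. Hence $q(\lambda):=\deg_\lambda(\cQ_\lambda)$ is constant on $[a,b]$. Since $\cQ_\lambda$ is empty near the ends of $\Lambda$, we get
$$
q(a_1)=q(b_m)=0,\qquad q(b_i)=q(a_{i+1})\quad\text{for }1\le i<m.
$$

(III) The compact set $\cQ|_{[a_i,b_i]}\cup(\set{0}\tm[a_i,b_i])$ is open in $\cZ|_{[a_i,b_i]}$, because its complement there is the closed set $(\cN\setminus\cQ)|_{[a_i,b_i]}$. Homotopy invariance and additivity give
$$
q(a_i)+\ind(a_i)=q(b_i)+\ind(b_i).
$$
Summing over $i$ and using (II) proves the claim.
\end{proof}

\end{document}
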